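\documentclass[12pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Prp}[Thm]{Proposition}
\newtheorem{Cor}[Thm]{Corollary}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\newtheorem{Not}[Thm]{Notation}
\newtheorem{Rem}[Thm]{Remark}

\DeclareMathOperator{\KH}{KH}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\cd}{cd}
\DeclareMathOperator{\ch}{char}
\DeclareMathOperator{\trdeg}{trdeg}
\DeclareMathOperator{\cores}{cor}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Aa}{\mathbb{A}}
\newcommand{\Pp}{\mathbb{P}}
\newcommand{\Oo}{\mathcal{O}}
\newcommand{\X}{\mathfrak{X}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\Ee}{\mathcal{E}}
\newcommand{\Gg}{\mathcal{G}}
\newcommand{\Cat}{\mathcal{C}}
\newcommand{\ol}{\overline}
\newcommand{\sm}{\setminus}

\begin{document}

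\title{\bf The cohomological Hasse principle over higher local fields
via two families of rational curves}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of P.~Forr\'e's theorem that the Kato complex of a
regular scheme, proper and flat over the discrete valuation ring of a
higher local field, is exact for coefficients prime to the final residue
characteristic. The complex is filtered by the points of the special
fibre, and the pieces are computed from the affine line and the curves
$v^\mu w^\nu=f$. The proof uses no weights, no Hasse principle over finite
fields, no Bloch--Kato conjecture, no Bertini theorem and no valuation
rings of higher rank. If the Bloch--Kato conjecture is admitted, it
applies to every residue field of finite positive cohomological dimension.
\end{abstract}

\tableofcontents
\setcounter{section}{-1}

\section{Introduction}

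The theorem of Brauer, Hasse and Noether describes the Brauer group of a
global field by local invariants. K.~Kato \cite{Kat86} carried this to
higher dimensions by arranging the top Galois cohomology groups of all
residue fields of a scheme into a complex. Let $\X$ be of finite type over
a henselian discrete valuation ring whose residue field has cohomological
dimension at most $c$, and let $n$ be invertible in that ring. Kato's
complex is
\[
\bigoplus_{x\in\X_{(0)}}H^{c}(\kappa(x),\Z/n(c-1))\longleftarrow
\bigoplus_{x\in\X_{(1)}}H^{c+1}(\kappa(x),\Z/n(c))\longleftarrow\cdots,
\tag{K}
\]
where $\X_{(a)}$ is the set of points of dimension $a$. Its homology is
written $\KH_a(\X,\Z/n)$. The \emph{cohomological Hasse principle} asserts
that (K) is exact if $\X$ is regular, proper and flat.

Over the integers of a local field this was shown by Kato for relative
curves, by U.~Jannsen and S.~Saito in low degrees for divisible
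coefficients \cite{JS03}, and by M.~Kerz and S.~Saito in general
\cite{KS12}. Now let $F_N$ be an $N$-local field. This means that $F_0$ is
finite and that, for $1\le m\le N$, the field $F_m$ is the fraction field
of a complete discrete valuation ring $\Oo_m$ with residue field
$F_{m-1}$. With $c=N$, the main theorem of \cite{For16} reads as follows.

\begin{Thm}[P.~Forr\'e]\label{main}
Let $N\ge1$, let $\X$ be regular, proper and flat over $\Oo_N$, and let
$n$ be prime to $\ch(F_0)$. Then $\KH_a(\X,\Z/n)=0$ for all $a\in\Z$.
\end{Thm}

The proof in \cite{For16}, the only one known to us, descends through all
the fields $F_m$ to the finite field. There it uses the results of
\cite{KS12}, which rest on Deligne's weights and the Bloch--Kato
conjecture. The descent needs one model that is good at all levels at
once. For this purpose an alteration theorem and a Bertini theorem are
developed over the valuation ring of rank $N$.

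Our proof stays over $\Oo_N$. Apart from its cohomological dimension, it
uses just one property of the residue field $k=F_{N-1}$:
\begin{itemize}
\item[\bf (U)] \emph{One has $c\ge1$, and for every finite separable
extension $k'|k$ containing $\mu_n$ the cup product
$k'^\times\otimes H^{c-1}(k',\Z/n)\to H^c(k',\mu_n)$ is surjective.}
\end{itemize}
For higher local fields this is elementary. We therefore prove:

\begin{Thm}\label{general}
Let $R$ be an excellent henselian discrete valuation ring with residue
field $k$, and let $n$ be a power of a prime $\ell\ne\ch(k)$. Assume
$\cd_\ell k\le c$ and {\bf (U)}. Then {\rm (K)} is exact for every regular
scheme $\X$ that is proper and flat over $R$.
\end{Thm}

The idea is to give \'etale homology a second argument, a locally closed
subset $T$ of the special fibre $Y$. This produces complexes $C(T;\X)$,
and $C(Y;\X)$ is (K). We prove two statements about them.
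\begin{enumerate}
\item For $T'\subseteq T$ closed, the sequence
\[0\to C(T';\X)\to C(T;\X)\to C(T\sm T';\X)\to0\]
is exact (Corollary \ref{ses}).
\item If $\X$ is one of Gabber's normal crossings models, then $C(y;\X)$
is exact for every point $y\in Y$ (Proposition \ref{local}).
\end{enumerate}
For such models the theorem follows by noetherian induction on $T$. Both
statements come from a single computation, Lemma \ref{curve}, because near
$y$ the model is essentially a tower of affine lines and curves
$v^\mu w^\nu=f$. The line causes no obstruction. The second curve causes
one, coming from the two branches at its origin. By {\bf (U)} this
obstruction is built from multiples of Kummer classes of units $u$. It is
killed by the function $(v+uw)/(v+w)$, which equals $u$ on one branch and
$1$ on the other.

Besides standard \'etale and Galois cohomology and the identification of
(K) with a row of the niveau spectral sequence \cite{BO74,JSS14}, we quote
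two results: Gabber's alteration theorem (Theorem \ref{gabber}) and the
pullback of Kerz and Saito (Theorem \ref{pb}). Both are also used in
\cite{For16}. Combining them to reduce to normal crossings is the method
of \cite{KS12}; see also \cite{Gei18}.

For curves, the closest earlier work is that of D.~Harbater, J.~Hartmann
and D.~Krashen \cite{HHK14}. They prove local-global principles with
respect to the points of the special fibre by factoring an entry of a
symbol, and our use of {\bf (U)} is a variant of that idea. Our groups
with supports are algebraic counterparts of the compactly supported
cohomology of tubes (cf.\ \cite{Ber96}). The computation for the line is a
form of the Faddeev--Milnor sequence (cf.\ \cite{Mil70}).

\section{Geometry over discrete valuation rings}

\begin{Not}
Throughout, $R$ is an excellent henselian discrete valuation ring with
uniformizer $\pi$, fraction field $K$ and residue field $k$. We fix a
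prime $\ell\neq\ch(k)$. Let $S=\Spec(R)$, and let $\Cat$ be the category
of separated $S$-schemes of finite type. The special fibre of $\X\in\Cat$
is denoted by $Y$. Locally closed subsets carry the reduced structure.

For $x\in\X$ we put $\dim x=\trdeg_k\kappa(x)$ if $x\in Y$, and
$\dim x=1+\trdeg_K\kappa(x)$ otherwise. The set of points of dimension $e$
is $\X_{(e)}$. We write $\X^h_y=\Spec(\Oo^h_{\X,y})$ for the henselization
at $y$.
\end{Not}

\begin{Def}\label{elem}
Let $\X_1\in\Cat$, and let $T_1$ be locally closed in its special fibre.
\begin{enumerate}
\item An \emph{elementary curve} over $(\X_1,T_1)$ is a morphism
$q:\X\to\X_1$ of one of the following types.
\begin{itemize}
\item[(A)] $\X=\Aa^1_{\X_1}$.
\item[(B)] $\X=\{v^\mu w^\nu=f\}\subseteq\Aa^2_{\X_1}$. Here
$\mu,\nu\ge1$ are coprime, and the function $f$ on $\X_1$ vanishes on
$T_1$ and is invertible on the generic fibre.
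\end{itemize}
We denote by $T\subseteq\X$ the origin over $T_1$, so that $T\cong T_1$.
\item A pair $(\X,y)$ with $y\in Y$ is \emph{elementary} if it can be
built as follows. Start with a pair whose local ring is a discrete
valuation ring in which $\pi\ne0$. Then, finitely many times, replace the
current pair $(\X_1,y_1)$ by an elementary curve over
$(\X_1,\ol{\{y_1\}})$ and the origin over $y_1$.
\end{enumerate}
\end{Def}

\begin{Rem}\label{geom}
Let $q$ be an elementary curve. We compactify it to
$\bar q:\ol\X\to\X_1$, taking $\Pp^1_{\X_1}$ in type (A), and the
hypersurface in $(\Pp^1\times\Pp^1)_{\X_1}$ with the same equation in type
(B). Put $\ol T=\bar q^{-1}(T_1)$.
\begin{enumerate}
\item In type (B) put $v'=1/v$ and $w'=1/w$, and consider the affine
charts
\[\V=\{w\ne0\}=\{v^\mu=fw'^\nu\},\qquad
\V'=\{v\ne0\}=\{w^\nu=fv'^\mu\}\]
of $\ol\X$. In type (A) put $\V=\ol\X\sm\{0\}$ and $\V'=\emptyset$. Then
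$\ol T\sm T$ is the disjoint union of the open \emph{branches}
$A=\V\cap\ol T$ and $A'=\V'\cap\ol T$.
\item Each non-empty chart is contracted onto a section by an
$\Aa^1$-homotopy over $\X_1$. For $\V$ in type (B) it is
$(\lambda,v,w')\mapsto(\lambda^\nu v,\lambda^\mu w')$.
\item Over the generic fibre of $\X_1$ there is a finite universal
homeomorphism $\Pp^1\to\ol\X$. In type (B) it is
$\tau\mapsto(f^\alpha\tau^\nu,f^\beta\tau^{-\mu})$, where
$\alpha\mu+\beta\nu=1$. In particular, the fibres of $q$ over the generic
fibre are irreducible curves.
\item There is a closed subscheme $W\subseteq\X$, finite and flat of
degree prime to $\ell$ over $\X_1$, such that $W\cap\ol T=T$ as sets. In
type (A) take the zero section. In type (B) take $\{v=w\}$ or $\{v=w^2\}$;
their degrees $\mu+\nu$ and $2\mu+\nu$ are coprime.
\end{enumerate}
\end{Rem}

Call an integral $\X\in\Cat$ a \emph{good model} if it is regular, its
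reduced special fibre is a strict normal crossings divisor, and it is log
smooth over a discrete valuation ring that is a finite extension of $R$.
The log structures are those defined by the special fibres.

\begin{Thm}[O.~Gabber; {\cite[Thms.~2.4 and 3.5]{IT14}}]\label{gabber}
For every integral $\X\in\Cat$ that is flat over $S$ there are a good
model $\X'$ and a projective surjective morphism $\X'\to\X$ that is
generically finite of degree prime to $\ell$.
\end{Thm}

\begin{Lem}[Local structure]\label{structure}
Let $\X$ be a good model and $y\in Y$. Then there is an elementary pair
$(\X^\circ,y^\circ)$ such that $\Oo^h_{\X^\circ,y^\circ}$ is regular and is,
as an $R$-algebra, a finite free extension of $\Oo^h_{\X,y}$ of degree
prime to $\ell$.
\end{Lem}

\begin{proof}
We may assume that $\X$ is log smooth over $R$ itself. Choose regular
parameters $v_1,\dots,v_d$ at $y$ with $\pi=u\,v_1^{m_1}\cdots v_r^{m_r}$,
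where $u$ is a unit and $m_i\ge1$. Put $E=V(v_1,\dots,v_r)$ and
$m=\gcd(m_1,\dots,m_r)$. The fibre at $y$ of the sheaf of relative log
differentials is
\[\Bigl(\Omega^1_{E/k}(y)\oplus\bigoplus_{i\le r}\kappa(y)\,d\log v_i\Bigr)
\Big/\Bigl(d\log u+\sum_i m_i\,d\log v_i\Bigr).\]
By log smoothness it has dimension $\dim_yE+r-1$. Hence:
\begin{itemize}
\item[(L)] $E$ is smooth over $k$ at $y$, and if $\ch(k)$ divides $m$,
then $du\neq0$ in $\Omega^1_{E/k}(y)$.
\end{itemize}

1.) We may assume that $\kappa(y)|k$ is separable. Indeed, this becomes
true after a finite purely inseparable extension of $k$. That extension
lifts to a finite free extension of $R$ of the same degree and with the
same uniformizer. After this base change there is one point above $y$, and
(L) still holds there. Its local ring is regular because $E$ stays smooth.

2.) Put $B=\Oo^h_{\X,y}$. Lift a separating transcendence basis of
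$\kappa(y)|k$ to $t_1,\dots,t_s\in B$. If the residue $\bar u$ of $u$ has
$d\bar u\ne0$ in $\Omega^1_{\kappa(y)/k}$, choose $t_1=u$. By Hensel's
lemma, $R[t]_{(\pi)}\to B$ extends to $R_0\to B$, where $R_0$ is local and
essentially \'etale over $R[t]_{(\pi)}$ with residue field $\kappa(y)$.
Lift $\bar u$ to $u_0\in R_0$, taking $u_0=t_1$ if $t_1=u$. Then $u/u_0$
has residue $1$.

We arrange that $u/u_0$ is an $m$-th power. This is automatic if $u=u_0$
or if $\ch(k)\nmid m$. Otherwise $p=\ch(k)$ divides $m$ and $d\bar u=0$.
Then $du_0=0$ in $\Omega^1_{E/k}(y)$, since $R_0/\pi=\kappa(y)$ is a
coefficient field of $\Oo^h_{E,y}$. So by (L) the element $u/u_0-1$ is a
regular parameter of $E$, and we may take it as $v_d$, with $d>r$. Let
$p^j$ be the $p$-part of $m$, and replace $B$ by
$B[\theta]/(\theta^{p^j}-u/u_0)$. This ring is local and regular, with
parameters $v_1,\dots,v_{d-1},\theta-1$, which we again call
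$v_1,\dots,v_d$. By Hensel's lemma $\theta$ is an $(m/p^j)$-th power, so
$u/u_0$ is now an $m$-th power.

3.) Since $m$ is an integral combination of the $m_i$, we can multiply the
$v_i$ by units to get $v_1^{m_1}\cdots v_r^{m_r}=\pi/u_0$. Then $B$ is the
henselization at the origin of
\[R_0[v_1,\dots,v_d]/(v_1^{m_1}\cdots v_r^{m_r}-\pi/u_0),\]
because both rings are regular with the same parameters and the same
residue field. Spread $R_0$ out to a smooth affine $R$-scheme on which
$u_0$ is a unit. The resulting pair is elementary. Indeed, the variables
$v_{r+1},\dots,v_d$ are steps of type (A). If $r\ge2$ and
$m'=\gcd(m_{r-1},m_r)$, then $f=v_{r-1}^{m_{r-1}/m'}v_r^{m_r/m'}$ is a step
of type (B) over
\[v_1^{m_1}\cdots v_{r-2}^{m_{r-2}}f^{m'}=\pi/u_0.\]
Finally, for $d=r=1$ the local ring is a discrete valuation ring.
\end{proof}

\section{\'Etale homology along the special fibre}

Let $n$ be a power of $\ell$, put $\Lambda=\Z/n$, and fix an integer
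$c\ge0$ with $\cd_\ell k\le c$. Condition {\bf (U)} is not assumed in this
section. All cohomology is \'etale or Galois cohomology.

\begin{Def}[\'Etale homology]
For $\varphi:Z\to S$ in $\Cat$ put
\[D_Z=R\varphi^!\Lambda(c)[c+2],\qquad H_a(Z)=H^{-a}(Z,D_Z).\]
For a point $x$, let $H_a(x)$ be the direct limit of the groups $H_a(U)$
over the non-empty open sets $U\subseteq\ol{\{x\}}$.
\end{Def}

If $\dim x=e$, then $H_a(x)=H^{2e+c-a}(\kappa(x),\Lambda(c+e-1))$.
Moreover $\cd_\ell\kappa(x)\le c+e$ (cf.\ \cite[II, \S4]{Ser02}), so this
group vanishes for $a<e$. The niveau spectral sequence of \cite{BO74} has
$E^1_{e,b}=\bigoplus_{x\in Z_{(e)}}H_{e+b}(x)$. By \cite{JSS14} its row
$b=0$ is the complex (K), up to signs.

From now on we allow an arbitrary Tate twist of $D_Z$ and omit it from the
notation. Every statement is meant for all twists.

\begin{Def}[Homology with supports]
Let $\X\in\Cat$, with special fibre $i:Y\to\X$ and generic fibre
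$j:\X_K\to\X$. For a locally closed subset $\iota:T\to Y$ and a morphism
$g:Z\to\X$ in $\Cat$ put
\[H_a(T;Z)=H^{-a}(T,\,R\iota^!\,i^*Rg_*D_Z).\]
We also allow a point in either argument, by taking the direct limit over
the non-empty open subsets of its closure. In the same way $Z$ may be a
fibre of a morphism in $\Cat$. In the second argument this amounts to
using the same formula, since all functors involved commute with these
limits.
\end{Def}

\begin{Prp}\label{formal}
These groups have the following properties.
\begin{enumerate}
\item[\bf LOC:] For fixed $T$ they form a homology theory in $Z$: there
are proper push-forwards, restrictions to open subsets and localization
sequences. For $T'\subseteq T$ closed there is an exact sequence, natural
in $Z$,
\[H_a(T';Z)\to H_a(T;Z)\to H_a(T\sm T';Z)
\stackrel{\delta}{\to}H_{a-1}(T';Z).\]
\item[\bf NSS:] There is a niveau spectral sequence with
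\[E^1_{e,b}(T;Z)=\bigoplus_{x\in Z_{(e)}}H_{e+b}(T;x).\]
We write $C(T;Z)$ for its row $b=0$. If $x\in Y$, then $H_a(T;x)=H_a(x)$
for $x\in T$, and $H_a(T;x)=0$ for $x\notin T$.
\item[\bf PBC:] If $h:\X'\to\X$ is proper and $Z$ is an $\X'$-scheme, then
$H_a(T;Z)=H_a(h^{-1}T;Z)$. If $\X$ is proper over $S$, then
$H_a(Y;Z)=H_a(Z)$, so that $C(Y;\X)$ is the complex {\rm (K)}.
\item[\bf EXC:] If $\X'\to\X$ is \'etale and maps a locally closed subset
$T'$ isomorphically onto $T$, then $H_a(T;Z)=H_a(T';Z\times_\X\X')$.
\item[\bf TR:] If $h:Z'\to Z$ is finite and flat of degree $m$, there is a
map $h^*:H_a(T;Z)\to H_a(T;Z')$ with $h_*h^*=m$. The same holds on the
$E^1$-pages.
\item[\bf GRM:] For $y\in T$ there is a \emph{germ map}
\[\gamma_y:H_a(T;Z)\longrightarrow H^{-a}(Z\times_\X\X^h_y,D_Z).\]
It is a morphism of homology theories in $Z$. It commutes with $h^*$ in
{\bf TR} and with the first two maps of the sequence in {\bf LOC}. In
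{\bf PBC}, the germ at $y'\in h^{-1}T$ is the pullback of the germ at
$h(y')$. A class whose germ vanishes at a generic point of $T$ has
vanishing germs near that point. If $y$ is a generic point of $Y$, then
$\gamma_y$ is bijective on $H_a(y;Z)$.
\item[\bf EXT:] If $Z$ lies over $\X_K$, then
$H_a(T;Z)=H^{1-a}_T(\X,\,j_!j^*Rg_*D_Z)$.
\end{enumerate}
\begin{proof}
({\bf LOC}), ({\bf NSS}): Use the localization triangles on $Z$ and on
$T$. The spectral sequence comes from filtering $D_Z$ by the dimension of
supports. For $x\in Y$, the functor $R\iota^!Rx_*$ is $Rx_*$ if $x\in T$,
and zero otherwise.

({\bf PBC}): Both $i^*$ and $R\iota^!$ commute with $Rh_*$, the first by
proper base change. For the last claim apply this to $\X\to S$ and use
that $S$ is henselian.

({\bf EXC}): The set $T'$ is open in the preimage of $T$, and all functors
commute with \'etale pullback.

({\bf TR}): The trace map \cite[XVII, 6.2.3]{SGA4} gives morphisms
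$D_Z\to h_*D_{Z'}\to D_Z$ with composite $m$. They respect the filtration
by the dimension of supports.

({\bf GRM}): Use the natural map $R\iota^!\to\iota^*$ and restrict to $y$.
For any complex $\Gg$ on $\X$ one has $H^*(y,\Gg|_y)=H^*(\X^h_y,\Gg)$. If
$y$ is generic in $T$, this group is also the limit of $H^*(T',\Gg|_{T'})$
over the open neighbourhoods $T'$ of $y$ in $T$.

({\bf EXT}): The complex $\Gg=Rg_*D_Z$ equals $Rj_*j^*\Gg$, so it has no
cohomology with supports in $T$. Now use the triangle
$j_!j^*\Gg\to\Gg\to i_*i^*\Gg$.
\end{proof}
\end{Prp}

\begin{Rem}\label{summand}
In Lemma \ref{structure}, the page $E^1(y;\X)$ with its differential is a
direct summand of $E^1(y^\circ;\X^\circ)$. Indeed, by {\bf EXC} this page
does not change on passing to an \'etale neighbourhood with the same
residue field. The finite free extension spreads out over such a
neighbourhood, with a single point above $y$. Now apply {\bf TR} and
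{\bf PBC}.
\end{Rem}

A unit $u$ on $Z$ has a Kummer class $(u)\in H^1(Z,\mu_n)$. Cup product
with it maps $H_{a+1}(T;Z)$ to $H_a(T;Z)$.

\begin{Def}
Let $x\in\X_K$. A class in $H_a(T;x)$ is \emph{decomposable} if it is a
finite sum of push-forwards of classes
\[(u)\cup\beta',\qquad u\in R'^\times,\quad
\beta'\in H_{a+1}(T;x\otimes_RR'),\]
where $R'$ runs through the finite \'etale local $R$-algebras. In
particular, $0$ is decomposable.
\end{Def}

Now let $q:\X\to\X_1$ be an elementary curve over $(\X_1,T_1)$, with the
notation of Remark \ref{geom}. For a subscheme or a point $Z_1$ of $\X_1$,
the properties above give a map
\[
\begin{aligned}
q_*:\ H_a(T;q^{-1}Z_1)&=H_a(T;\bar q^{-1}Z_1)\\
&\to H_a(\ol T;\bar q^{-1}Z_1)=H_a(T_1;\bar q^{-1}Z_1)\to H_a(T_1;Z_1).
\end{aligned}
\]
The same steps give a map of complexes $q_*:C(T;\X)\to C(T_1;\X_1)$.

\begin{Lem}[Elementary curves]\label{curve}
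Let $z$ be a point of the generic fibre of $\X_1$. Put $F=q^{-1}(z)$, and
let $\xi$ be the generic point of $F$.
\begin{enumerate}
\item If $H_{a-1}(T_1;z)=0$, then $q_*:H_a(T;F)\to H_a(T_1;z)$ is
bijective.
\item If every class in $H_{a-1}(T_1;z)$ is decomposable, then the
restriction $H_a(T;F)\to H_a(T;\xi)$ is zero.
\end{enumerate}
\begin{proof}
\emph{The image of $q_*$.} Let $W$ be as in Remark \ref{geom}(4). By
{\bf PBC} we have $H_a(T;W\cap F)=H_a(T_1;W\cap F)$, and by {\bf TR} this
group maps onto $H_a(T_1;z)$. So $q_*$ is surjective already on the
classes coming from $W\cap F$. These classes vanish at $\xi$.

\emph{The branches.} Put $\ol F=\bar q^{-1}(z)$. By Remark \ref{geom}(3)
it is universally homeomorphic to $\Pp^1_z$. So {\bf PBC} and the
cohomology of $\Pp^1$ give an exact sequence
\[0\to H_{a-2}(T_1;z)\stackrel{\bar q^*}{\longrightarrow}H_a(\ol T;\ol F)
\stackrel{\bar q_*}{\longrightarrow}H_a(T_1;z)\to0. \tag{1}\]
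We claim that for every $a$ the composite
\[H_{a-2}(T_1;z)\stackrel{\bar q^*}{\longrightarrow}H_a(\ol T;\ol F)
\longrightarrow H_a(A;\ol F) \tag{2}\]
is bijective, and likewise for $A'$ in type (B).

Let $\rho:\V\to\X_1$ be the projection, and put
$\Ee=j_!j^*Rz_*D_z(1)[2]$ on $\X_1$. By {\bf EXT}, Remark \ref{geom}(3)
and smooth base change,
\[H_a(A;\ol F)=H^{1-a}_A(\V,\rho^*\Ee)
=H^{1-a}_{T_1}(\X_1,R\rho_*\rho^*\Ee),\]
and (2) is induced by $\Ee\to R\rho_*\rho^*\Ee$. This morphism is an
isomorphism by Remark \ref{geom}(2) and the $\Aa^1$-invariance of \'etale
cohomology. The claim follows.

\emph{The kernel of $q_*$.} By {\bf LOC} and {\bf EXC} there is an exact
sequence
\[
\begin{aligned}
H_{a+1}(\ol T;\ol F)&\to H_{a+1}(A;\ol F)\oplus H_{a+1}(A';\ol F)\\
&\stackrel{\delta}{\to}H_a(T;F)\to H_a(\ol T;\ol F).
\end{aligned}
\]
Let $\alpha\in H_a(T;F)$ with $q_*\alpha=0$. By (1), its image in
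$H_a(\ol T;\ol F)$ lies in the image of $\bar q^*$. That image of $\alpha$
restricts to zero on $A$, so it vanishes by (2). Hence $\alpha$ lies in
the image of $\delta$. Using (2) again, we can subtract a class coming
from $\ol T$ to remove the component on $A'$. Thus
\[\alpha=\delta(\bar q^*\beta|_A,\,0)\qquad
\text{for some }\beta\in H_{a-1}(T_1;z). \tag{3}\]
This proves the first assertion. In type (A) we have $A'=\emptyset$, so
(3) gives $\alpha=0$, and the second assertion follows as well.

\emph{Decomposable classes.} It remains to show that, in type (B), the
class (3) vanishes at $\xi$ when $\beta$ is decomposable. All maps in (3)
commute with push-forward along a finite \'etale extension of $R$. So we
may assume $\beta=(u)\cup\beta'$ with $u\in R^\times$. Put
\[\phi=\frac{v+uw}{v+w}\in\kappa(\xi)^\times,\qquad
\omega=(\phi)\cup(\bar q^*\beta')|_\xi\in H_{a+1}(\ol T;\xi).\]
On $\V$ we have $\phi=(vw'+u)/(vw'+1)$, and $v$ vanishes on $A$. So
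$\phi/u$ is a unit near $A$ and equals $1$ on $A$. Adjoining an $n$-th
root of it gives an \'etale morphism with a section over $A$. By
{\bf EXC}, the classes $(\phi)$ and $(u)$ therefore act in the same way on
$H_*(A;\xi)$.

On $\V'$ we have $\phi=(1+uwv')/(1+wv')$, which equals $1$ on $A'$. So
$(\phi)$ acts as zero on $H_*(A';\xi)$. Hence at $\xi$ the pair
$(\bar q^*\beta|_A,0)$ is the restriction of $\omega$, and $\delta$ kills
it.
\end{proof}
\end{Lem}

\section{Cohomological Hasse principle}

For an integer $b\le0$ consider the following local-global statement.
\begin{itemize}
\item[]$\mathbf{LG}(b)$: \emph{For all $\X\in\Cat$, all locally closed
$T\subseteq Y$ and all $x\in\X$, a class in $H_{\dim x+b}(T;x)$ is zero if
its germs at all points of $T$ are zero.}
\end{itemize}
The scheme $x\times_\X\X^h_y$ is a finite union of spectra of algebraic
extensions of $\kappa(x)$. So for $b<0$ all germs vanish for reasons of
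cohomological dimension, and $\mathbf{LG}(b)$ says that
$H_{\dim x+b}(T;x)=0$.

\begin{Prp}\label{lg}
\begin{enumerate}
\item $\mathbf{LG}(b)$ holds for all $b<0$.
\item $\mathbf{LG}(0)$ holds, provided that all classes in
$H_{\dim x}(T;x)$ are decomposable for all $\X$, all $T$ and all
$x\in\X_K$.
\end{enumerate}
\begin{proof}
Fix $b$, and put $e=\dim x$ and $a=e+b$. For given $\X$ and $x$, the
assertion for all $T$ is equivalent to
\[\gamma_y\text{ is injective on }H_a(y;x)\text{ for every }y\in Y.
\tag{4}\]
The assertion implies (4), because vanishing of the germ spreads out from
a generic point. Conversely assume (4), and let $\alpha\in H_a(T;x)$ have
zero germs. Then $\alpha$ vanishes on a non-empty open subset of $T$. By
{\bf LOC} it comes from a class on the closed complement, which again has
zero germs. Noetherian induction on $T$ gives $\alpha=0$.

We now use induction on $e$, for all $\X$ at once. The case $x\in Y$ is
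clear from {\bf NSS}, so let $x\in\X_K$. Apply Theorem \ref{gabber} to
$\ol{\{x\}}$. This gives a proper morphism $h:\X'\to\X$, where $\X'$ is a
good model with generic point $x'$. By {\bf TR} and {\bf PBC} the map
\[H_a(T;x)\to H_a(T;x')=H_a(h^{-1}T;x')\]
is injective. By {\bf GRM} it sends classes with zero germs to classes
with zero germs. So it suffices to prove (4) when $\X$ is a good model and
$x$ is its generic point.

If $y$ is a generic point of $Y$, then (4) holds by {\bf GRM}. Otherwise
we claim that
\[d^1:H_a(y;x)\longrightarrow\bigoplus_{x'\in\X_{(e-1)}}H_{a-1}(y;x')
\tag{5}\]
is injective. By Remark \ref{summand} it is enough to check this for the
elementary pair of Lemma \ref{structure}. Its local ring has dimension at
least $2$, so it is an elementary curve over a pair $(\X_1,y_1)$. Then $x$
is the generic point of the fibre $F$ over a point $z$ of dimension $e-1$.

All classes in the groups $H_{a-1}(T_1;z)$ are decomposable. For $b<0$
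these groups vanish by induction, and for $b=0$ this is our assumption. By
Lemma \ref{curve}(2), in the limit over $T_1$, the map
$H_a(y;F)\to H_a(y;x)$ is zero. The localization sequence of $F$ now shows
that (5) is injective.

Finally, let $\alpha\in H_a(y;x)$ have zero germ. By {\bf GRM} every
component of $d^1\alpha$ has zero germ, so it vanishes by induction. Hence
$\alpha=0$.
\end{proof}
\end{Prp}

\begin{Lem}\label{dec}
Assume {\bf (U)}, and let $x\in\X_K$ have dimension $e$. Then every class
in $H_e(T;x)$ is decomposable.
\begin{proof}
Let $P$ be the derived direct image of $R\iota^!i^*Rx_*D_x$ along
$T\to\Spec(k)$. If $R'$ is finite \'etale over $R$ with residue field
$k'$, then $H^{-a}(k',P)=H_a(T;x\otimes_RR')$.

The geometric stalk of $P$ computes the corresponding groups over the
strict henselization of $R$. That ring is again excellent, and for it we
may take $0$ in place of $c$, which shifts the homological degree by $c$.
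Proposition \ref{lg}(1), applied over that ring, shows that $P$ is
concentrated in degrees $\le-c-e$. Since $\cd_\ell k\le c$, we get
\[H_e(T;x)=H^c(k,M),\qquad M=\mathcal H^{-c-e}(P).\]

Every element of $M$ comes from a class $\theta\in H^{-c-e}(k',P)$, for
some finite separable extension $k'|k$ containing $\mu_n$. Such a class
defines a map $\mathrm{Ind}_{k'}^k\Lambda\to M$, and these maps are
jointly surjective. The functor $H^c(k,-)$ is right exact on
$\Lambda$-modules and commutes with direct sums. So by Shapiro's lemma
$H_e(T;x)$ is generated by the classes $\cores_{k'|k}(\chi\cup\theta)$
with $\chi\in H^c(k',\Lambda)$. By {\bf (U)}, each $\chi$ is a sum of
classes $(\bar u)\cup\chi'$ with $\bar u\in k'^\times$. Lift $\bar u$ to a
unit of $R'$.
\end{proof}
\end{Lem}

\begin{Cor}\label{ses}
Assume {\bf (U)}. For $\X\in\Cat$ and $T'\subseteq T$ closed, the sequence
\[0\to C(T';\X)\to C(T;\X)\to C(T\sm T';\X)\to0\]
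is exact.
\begin{proof}
Let $x\in\X_{(e)}$. By {\bf LOC} the sequence
\[H_e(T';x)\to H_e(T;x)\to H_e(T\sm T';x)\to H_{e-1}(T';x)\]
is exact, and its last term vanishes by $\mathbf{LG}(-1)$. A class in the
kernel of the first map has zero germs on $T'$. It is therefore zero by
$\mathbf{LG}(0)$, which holds by Proposition \ref{lg}(2) and Lemma
\ref{dec}.
\end{proof}
\end{Cor}

\begin{Prp}\label{local}
Assume {\bf (U)}. If $\X$ is a good model and $y\in Y$, then $C(y;\X)$ is
exact.
\begin{proof}
By Remark \ref{summand} it suffices to treat elementary pairs $(\X,y)$. We
use induction on the number of steps in Definition \ref{elem}.

Suppose first that $\Oo_{\X,y}$ is a discrete valuation ring. Let $L$ be
the fraction field of its henselization, and put $e=\dim y$. By {\bf GRM},
the complex $C(y;\X)$ is the residue map
\[H^{c+e+1}(L,\Lambda(c+e))\longrightarrow
H^{c+e}(\kappa(y),\Lambda(c+e-1)).\]
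This map is surjective, and its kernel
$H^{c+e+1}(\kappa(y),\Lambda(c+e))$ is zero.

Now let $(\X,y)$ be an elementary curve over $(\X_1,y_1)$. We show that
\[q_*:C(y;\X)\to C(y_1;\X_1)\]
is a quasi-isomorphism. Filter both complexes by the dimension of the
image point in $\X_1$. It is then enough to show, for each $z\in\X_1$ of
dimension $e$ with fibre $F$, that $C(y;F)\to H_e(y_1;z)[e]$ is a
quasi-isomorphism.

If $z$ lies in the special fibre, use {\bf NSS}. Both sides vanish unless
$z=y_1$, and then they agree because $\kappa(y)=\kappa(y_1)$.

If $z$ lies in the generic fibre, then $C(y;F)$ consists of the second and
third terms of the exact sequence
\[
\begin{aligned}
H_{e+1}(y;F)\to H_{e+1}(y;\xi)&\to
\bigoplus_{x\in F\text{ closed}}H_e(y;x)\\
&\to H_e(y;F)\to H_e(y;\xi).
\end{aligned}
\]
The first map is zero by Lemmas \ref{curve}(2) and \ref{dec}. The last
group is zero by $\mathbf{LG}(-1)$. So the only homology of $C(y;F)$ is
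$H_e(y;F)$, in degree $e$. By Lemma \ref{curve}(1) and $\mathbf{LG}(-1)$,
$q_*$ maps it isomorphically onto $H_e(y_1;z)$.
\end{proof}
\end{Prp}

To pass from good models to all regular schemes we use the following
functoriality. It is constructed by deformation to the normal cone.

\begin{Thm}[M.~Kerz, S.~Saito; {\cite[Thm.~4.2, Ex.~4.7]{KS12}}]\label{pb}
Let $h:\X'\to\X$ be a projective, surjective and generically finite
morphism of integral regular schemes in $\Cat$. Then there are maps
$h^*:\KH_a(\X,\Lambda)\to\KH_a(\X',\Lambda)$ such that $h_*h^*$ is
multiplication by the degree of $h$.
\end{Thm}

\begin{proof}[Proof of Theorem \ref{general}]
We may assume that $\X$ is connected. By Theorems \ref{gabber} and
\ref{pb} we may further assume that it is a proper good model. By
{\bf PBC} we have to show that $C(Y;\X)$ is exact.

We show by noetherian induction that $C(T;\X)$ is exact for every closed
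$T\subseteq Y$. This is clear for $T=\emptyset$. Otherwise let $y$ be a
generic point of $T$, and let $\alpha$ be a homology class of $C(T;\X)$.
By Proposition \ref{local} its image in the homology of $C(y;\X)$ is zero.
So $\alpha$ already vanishes on some open neighbourhood $T^\circ$ of $y$
in $T$. By Corollary \ref{ses} it comes from the homology of
$C(T\sm T^\circ;\X)$, which is zero by induction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
We may assume that $n$ is a power of a prime $\ell\ne\ch(F_0)$. The ring
$R=\Oo_N$ is complete, hence excellent and henselian. Its residue field
$k=F_{N-1}$ has $\cd_\ell k\le N$. It remains to check {\bf (U)} for
$c=N$.

For $N=1$ this is Kummer theory. For $N\ge2$, a finite extension $k'$ of
$k$ is complete for a discrete valuation, and its residue field has
$\ell$-cohomological dimension at most $N-1$. The residue map is therefore
bijective on $H^N(k',\mu_n)$. Hence
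$H^N(k',\mu_n)=(t)\cup H^{N-1}(k',\Lambda)$ for any uniformizer $t$ of
$k'$. So Theorem \ref{general} applies.
\end{proof}

\begin{Rem}
\begin{enumerate}
\item By the norm residue isomorphism theorem \cite{Voe11}, condition
{\bf (U)} holds for every field $k$ with $\ch(k)\neq\ell$ and every
$c\ge1$. So Theorem \ref{general} applies to all residue fields of finite
positive $\ell$-cohomological dimension. This is not needed for Theorem
\ref{main}.
\item The assumption $c\ge1$ enters only through Lemma \ref{dec}. Our
argument does not cover the case $c=0$, which corresponds to the
conjecture of S.~Saito and K.~Sato for separably closed residue fields
\cite[Conj.~2.11]{SS10}.
\end{enumerate}
\end{Rem}

\begin{thebibliography}{HHK14}

\bibitem[Ber96]{Ber96} V.~G.~Berkovich, \emph{Vanishing cycles for formal
schemes II}, Invent. Math. \textbf{125} (1996), 367--390.

\bibitem[BO74]{BO74} S.~Bloch and A.~Ogus, \emph{Gersten's conjecture and
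the homology of schemes}, Ann. Sci. \'Ecole Norm. Sup. (4) \textbf{7}
(1974), 181--201.

\bibitem[For16]{For16} P.~Forr\'e, \emph{Cohomological Hasse principle for
schemes over valuation rings of higher dimensional local fields},
arXiv:1605.08344.

\bibitem[Gei18]{Gei18} T.~H.~Geisser, \emph{Tate's conjecture and the
Tate--Shafarevich group over global function fields}, arXiv:1801.02406.

\bibitem[HHK14]{HHK14} D.~Harbater, J.~Hartmann and D.~Krashen,
\emph{Local-global principles for Galois cohomology}, Comment. Math. Helv.
\textbf{89} (2014), 215--253.

\bibitem[IT14]{IT14} L.~Illusie and M.~Temkin, \emph{Expos\'e X. Gabber's
modification theorem (log smooth case)}, in: Travaux de Gabber sur
l'uniformisation locale et la cohomologie \'etale des sch\'emas
quasi-excellents, Ast\'erisque \textbf{363--364} (2014).

\bibitem[JS03]{JS03} U.~Jannsen and S.~Saito, \emph{Kato homology of
arithmetic schemes and higher class field theory over local fields}, Doc.
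Math., Extra Volume Kato (2003), 479--538.

\bibitem[JSS14]{JSS14} U.~Jannsen, S.~Saito and K.~Sato, \emph{\'Etale
duality for constructible sheaves on arbitrary schemes}, J. Algebraic
Geom. \textbf{23} (2014), 745--825.

\bibitem[Kat86]{Kat86} K.~Kato, \emph{A Hasse principle for two
dimensional global fields}, J. reine angew. Math. \textbf{366} (1986),
142--183.

\bibitem[KS12]{KS12} M.~Kerz and S.~Saito, \emph{Cohomological Hasse
principle and motivic cohomology for arithmetic schemes}, Publ. Math.
IH\'ES \textbf{115} (2012), 123--183.

\bibitem[Mil70]{Mil70} J.~Milnor, \emph{Algebraic $K$-theory and quadratic
forms}, Invent. Math. \textbf{9} (1970), 318--344.

\bibitem[SS10]{SS10} S.~Saito and K.~Sato, \emph{A finiteness theorem for
zero-cycles over $p$-adic fields}, Ann. of Math. \textbf{172} (2010),
1593--1639.

\bibitem[Ser02]{Ser02} J.-P.~Serre, \emph{Galois cohomology}, Springer,
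2002.

\bibitem[SGA4]{SGA4} M.~Artin, A.~Grothendieck and J.-L.~Verdier,
\emph{Th\'eorie des topos et cohomologie \'etale des sch\'emas, Tome 3},
Lecture Notes in Math. \textbf{305}, Springer, 1973.

\bibitem[Voe11]{Voe11} V.~Voevodsky, \emph{On motivic cohomology with
$\Z/l$-coefficients}, Ann. of Math. \textbf{174} (2011), 401--438.

\end{thebibliography}
\end{document}
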